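# Embedded eigenvalues of Coulomb-type perturbations of periodic Jacobi matrices: which sets occur, and at what coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a periodic Jacobi matrix. We show that a set $S$ in the interior of its essential spectrum is the set of embedded eigenvalues of some diagonal perturbation $q_n=O(1/n)$ if and only if the distances from the points of $S$ to the spectral edges are summable. We also determine the smallest possible value of $\limsup n|q_n|$ for every such set, and show that it is attained. No non-resonance condition is needed. The same method gives the converse of the Kiselev–Last–Simon theorem for half-line Schrödinger operators.

## 1. Introduction

Let $a_n>0$ and $b_n\in\mathbb R$ be $T$-periodic, and let $J$ act on $\ell^2(\mathbb N)$ by
$$(Ju)_n=a_{n-1}u_{n-1}+b_nu_n+a_nu_{n+1},\qquad u_0=0 .$$
The trace $\Delta(\lambda)$ of the monodromy matrix is a polynomial of degree $T$, and $\sigma_{\rm ess}(J)=\{|\Delta|\le2\}$. Put
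$$\Omega=\operatorname{int}\sigma_{\rm ess}(J),\qquad \mathcal E=\{\lambda\in\mathbb R:|\Delta(\lambda)|<2\},\qquad d(\lambda)=\operatorname{dist}(\lambda,\mathbb R\setminus\Omega).$$
The finite set $\Omega\setminus\mathcal E$ consists of the closed gaps. We do not consider eigenvalues at the finitely many endpoints of $\sigma_{\rm ess}(J)$.

Throughout, $q$ is a real sequence tending to zero, acting by multiplication. For $S\subset\Omega$ define
$$\|q\|_*=\limsup_{n\to\infty}n|q_n|,\qquad \kappa(S)=\inf\{\|q\|_*: S\subset\sigma_p(J+q)\}\in[0,\infty].$$

### Known results

*Existence.* Judge, Naboko and Wood [JNW] proved that $\kappa(\{\lambda\})<\infty$ for $\lambda\in\mathcal E$ outside the zero set of a rational function $C(\lambda;T)$. They gave a different construction in [JNW2]. Liu and Ong [LO] embedded finite subsets of $\mathcal E$ using $q_n=O(1/n)$, and countable subsets using $|q_n|\le\omega(n)/n$ with $\omega\to\infty$ arbitrarily slowly. They require the quasimomenta to be distinct and to satisfy $k_i+k_j\ne\pi$. Liu and Lyu [LL] removed this condition for the free matrix ($a_n=1$, $b_n=0$).

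*Sharp constants.* For one eigenvalue of the free matrix, Liu [L1] computed $\kappa$ when $k/\pi$ is irrational or has even denominator. Chu, Liu and Lyu [CLL] recently settled odd denominators and proved that the infimum is attained. The continuum analogue is due to Atkinson and Everitt [AE].

*Necessary conditions.* For $-d^2/dx^2+V$ on the half-line, Kiselev, Last and Simon [KLS] proved that the positive eigenvalues satisfy $\sum E_j\le\frac12(\limsup x|V(x)|)^2$. Liu [L2] extended this to periodic backgrounds. In particular, $\kappa(S)<\infty$ forces summability of $d(\lambda)$ near the edges. Remling [R] gave examples showing that the power of $E_j$ in the continuum bound is optimal.

To my knowledge, it was not known whether an arbitrary prescribed set satisfying the summability condition occurs, even for the free operators. Nor was $\kappa$ known for several eigenvalues, or for one eigenvalue on a general periodic background.

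### New results

**Theorem 1.** *For $S\subset\Omega$ the following are equivalent:*

1. $\sum_{\lambda\in S}d(\lambda)<\infty$;
2. *$S\subset\sigma_p(J+q)$ for some $q_n=O(1/n)$;*
3. *$S=\sigma_p(J+q)\cap\Omega$ for some $q_n=O(1/n)$.*

*Moreover, for every $S\subset\mathcal E$,*
$$D(S)\le\kappa(S)^2\le24\,T^2D(S),\qquad D(S):=\sum_{\lambda\in S}\frac{4-\Delta(\lambda)^2}{4\Delta'(\lambda)^2}.\tag{1}$$

The new parts are the implication 1⇒3 and the upper bound in (1). The lower bound is a variant of those in [KLS, L2].

We next give the exact value of $\kappa$. For each $\lambda\in\Omega$ fix a solution $\varphi$ of the unperturbed recurrence on $\mathbb Z$ such that
$$\varphi_{n+T}=e^{ik}\varphi_n\quad(k\in\mathbb R),\qquad a_n\operatorname{Im}(\varphi_{n+1}\overline{\varphi_n})=1 .$$
On $\mathcal E$ this is a normalized Floquet solution. At a closed gap the monodromy matrix is $\pm I$, and any normalized solution will do. In both cases $\Delta=2\cos k$. Write $\varphi_n^2=w_ne^{i\gamma_n}$, where $w_n>0$ is $T$-periodic.

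Let $\langle\cdot\rangle$ denote the mean of an almost periodic sequence, and let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Given $F=\{\lambda_1,\dots,\lambda_N\}\subset\Omega$, define for $t,p\in\mathbb R^N$ and $y\in\mathbb T^N$
$$h_n(t,y,p)=\sum_{j=1}^Nw_{j,n}\big[t_j\sin(y_j+\gamma_{j,n})+p_j\big(1-\cos(y_j+\gamma_{j,n})\big)\big],\qquad H(t,y,p)=\langle|h(t,y,p)|\rangle .$$
With $\Sigma=\{t:t_j\ge0,\ \sum t_j=1\}$, put
$$c(t)=\inf_{U\in C^\infty(\mathbb T^N)}\ \max_{y}H(t,y,\nabla U(y)),\qquad\Gamma(F)=\inf_{t\in\Sigma}c(t).$$

**Theorem 2.**

*(a) For every nonempty finite $F\subset\Omega$, we have $\Gamma(F)>0$ and $\kappa(F)=1/\Gamma(F)$.*

*(b) For every finite or countable $S\subset\Omega$, we have $\kappa(S)=\sup\{\kappa(F):F\subset S\text{ finite}\}$. If $\kappa(S)<\infty$, there is $q$ with $\|q\|_*=\kappa(S)$ and $\sigma_p(J+q)\cap\Omega=S$.*

*(c) For every countable $S\subset\Omega$ and every positive $\omega(n)\to\infty$, there is $q$ with $|q_n|\le\omega(n)/n$ and $S\subset\sigma_p(J+q)$.*

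Thus both the exceptional energies of [JNW] and the non-resonance condition of [LO] disappear. In two cases the formula simplifies.

**Theorem 3.** *(a) For every $\lambda\in\Omega$,*
$$\frac1{\kappa(\{\lambda\})}=2\sup_u\inf_v\,\langle|uv|\rangle .$$
*Here $u$ runs over the nonzero real solutions of the unperturbed recurrence at $\lambda$, and $v$ runs over the real solutions with $a_n(u_{n+1}v_n-u_nv_{n+1})=1$.*

*(b) If $k_1,\dots,k_N,\pi$ are rationally independent, then*
$$\frac1{\kappa(F)}=\min_{t\in\Sigma}\frac1T\sum_{s=1}^T\mathbb E\Big|\sum_jt_jw_{j,s}\sin\vartheta_j\Big|,$$
*where the $\vartheta_j$ are independent and uniform on $\mathbb T$. In particular, if $k/\pi$ is irrational, then*
$$\kappa(\{\lambda\})=\frac{\pi T\sqrt{4-\Delta(\lambda)^2}}{4|\Delta'(\lambda)|}.$$

The last result is the converse of the theorem of [KLS].

**Theorem 4.** *Fix a self-adjoint boundary condition at $0$. A set $S\subset(0,\infty)$ is the set of positive eigenvalues of $-d^2/dx^2+V$ on $L^2(0,\infty)$ for some real $V(x)=O(1/(1+x))$ if and only if $\sum_{E\in S}E<\infty$. In that case the least possible value $\kappa$ of $\limsup x|V(x)|$ is attained, and*
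$$2\sum_{E\in S}E\le\kappa^2\le24\sum_{E\in S}E .$$

### Method

On the time scale $\log n$, the potential acts as the control in a system on $SL_2(\mathbb R)^N$. A Lie algebra computation shows that this system is controllable, whatever resonances are present. Its achievable decay rates therefore form a convex set, and convex duality identifies the best common rate with $\Gamma(F)$. Khintchine's inequality then estimates $\Gamma(F)$ uniformly in $F$.

Several ingredients are borrowed. The Prüfer variables are those of [KRS]. The formula for $c(t)$ is modelled on the inf–max formula for Mañé's critical value [CIPP]. Compensation between radial decay and angular drift appears, for one energy, in [CLL]. Adding eigenvalues in stages goes back to Naboko and Simon [N, S]; see also [LO].

## 2. Prüfer variables and the obstruction

We use these standard facts from Floquet theory [T, Ch. 7]. The derivative $\Delta'$ does not vanish on $\mathcal E$. The zeros of $4-\Delta^2$ are simple at the endpoints of $\sigma_{\rm ess}(J)$ and exactly double at closed gaps. Consequently
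$$D(\{\lambda\})\asymp d(\lambda)\qquad(\lambda\in\mathcal E),\tag{2}$$
with constants depending only on $J$. We also have
$$L(\lambda):=\sum_{s=1}^Tw_s=2|k'(\lambda)|=D(\{\lambda\})^{-1/2}\qquad(\lambda\in\mathcal E).\tag{3}$$
To see this, choose $\varphi$ locally smooth in $\lambda$ and put $\Psi_n=a_n(\overline{\varphi_n}\,\partial_\lambda\varphi_{n+1}-\overline{\varphi_{n+1}}\,\partial_\lambda\varphi_n)$. The recurrence gives $\Psi_n-\Psi_{n-1}=w_n$, and the Floquet condition gives $\Psi_T-\Psi_0=-2k'$. Now use $\Delta=2\cos k$.

By (2) and (3), $\langle w\rangle$ is bounded on compact subsets of $\Omega$.

Let $u_n(\lambda)$ solve the recurrence for $J+q$ with $u_0=0$ and $u_1=1$. Define $Z_n=Z_n(\lambda)\in\mathbb C\setminus\{0\}$ by
$$u_{n-1}=\operatorname{Im}(Z_n\varphi_{n-1}),\qquad u_n=\operatorname{Im}(Z_n\varphi_n).$$
For fixed $\lambda$ we have $|Z_n|^2\asymp u_{n-1}^2+u_n^2$. So $\lambda$ is an eigenvalue if and only if $\sum|Z_n|^2<\infty$. Substitution in the recurrence gives
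$$Z_{n+1}=(I+q_nX_n)Z_n,\qquad X_nZ:=-\overline{\varphi_n}\operatorname{Im}(Z\varphi_n)=\tfrac i2\big(w_nZ-\overline{\varphi_n}^{\,2}\,\overline Z\big).\tag{4}$$
The map $X_n$ is real-linear and traceless on $\mathbb C=\mathbb R^2$. Its entries are trigonometric polynomials in $n$, that is, finite sums $\sum c_\xi e^{i\xi n}$ with real frequencies $\xi$.

Write $Z_n^2=e^{-r_n+iy_n}$ with $r_n\in\mathbb R$ and $y_n\in\mathbb T$. Then (4) gives
$$\begin{aligned}r_{n+1}-r_n&=q_nw_n\sin(y_n+\gamma_n)+O(q_n^2),\\ y_{n+1}-y_n&=q_nw_n\big(1-\cos(y_n+\gamma_n)\big)+O(q_n^2).\end{aligned}\tag{5}$$
For a finite set $F$ we regard $r_n$ and $y_n$ as vectors indexed by $F$.

**Lemma 1.** *If $F\subset\sigma_p(J+q)$ and $\|q\|_*<\infty$, then $\|q\|_*\Gamma(F)\ge1$.*

*Proof.* Fix $\alpha>\|q\|_*$, $t\in\Sigma$, a smooth $U$, and $c>\max_yH(t,y,\nabla U(y))$. Put
$$\chi_n(y)=|h_n(t,y,\nabla U(y))|,\qquad\Phi_n=t\cdot r_n+U(y_n).$$
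By (5),
$$\Phi_{n+1}-\Phi_n\le\frac\alpha n\chi_n(y_n)+O(n^{-2}).$$
The functions $\chi_n$ are uniformly bounded and uniformly Lipschitz. For each $y$ the sequence $\chi_n(y)$ is almost periodic, so its averages over long intervals converge to its mean, uniformly in the position of the interval. Using a finite net in $\mathbb T^N$, we find $M$ such that
$$\sum_{n=m}^{m+M-1}\chi_n(y)\le cM\qquad\text{for all }m,y.$$
On such a block $y_n=y_m+O(1/m)$. Summing over blocks gives $\Phi_n\le\alpha c\log n+O(1)$. By convexity of the exponential,
$$\sum_jt_j|Z_n(\lambda_j)|^2\ge e^{-t\cdot r_n}\ge C^{-1}n^{-\alpha c}.$$
The left side is summable, so $\alpha c>1$. Take the infimum over $\alpha,c,U,t$. ∎

## 3. The averaged control system

Let $\mathcal C$ be the set of real trigonometric polynomials $f$ with $\sup_n|f_n|\le1$. For $f\in\mathcal C$ put $A_\lambda(f)=\langle fX\rangle\in\mathfrak{sl}_2(\mathbb R)$. Explicitly,
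$$A_\lambda(f)Z=\tfrac i2\big(\langle fw\rangle Z-\langle f\overline\varphi^{\,2}\rangle\overline Z\big).\tag{6}$$
A *program* is a finite, possibly empty, list $P=((f^1,\tau_1),\dots,(f^s,\tau_s))$ with $f^i\in\mathcal C$ and $\tau_i>0$. Its *duration* is $|P|=\sum\tau_i$. At energy $\lambda$ it acts by
$$B_\lambda(P)=e^{\tau_sA_\lambda(f^s)}\cdots e^{\tau_1A_\lambda(f^1)}\in SL_2(\mathbb R).$$

To *run $P$ from the site $m$ at coupling $\alpha>0$* means to set
$$q_n=\frac{\alpha f^i_n}n\quad\text{for }m_{i-1}\le n<m_i,\qquad m_i=\big\lceil m\,e^{(\tau_1+\dots+\tau_i)/\alpha}\big\rceil,\quad m_0=m.$$
The run ends at $m'=m_s$, and $\alpha\log(m'/m)=|P|+O(1/m)$.

**Lemma 2 (averaging).** *For fixed $\lambda\in\Omega$, $P$ and $\alpha$, such a run gives $Z_{m'}=(B_\lambda(P)+O(1/m))Z_m$.*

*Proof.* It suffices to treat one pair $(f,\tau)$. Put $A=A_\lambda(f)$. The trigonometric polynomial $f_nX_n-A$ has mean zero, so it equals $\Theta_{n+1}-\Theta_n$ for a bounded matrix sequence $\Theta$. Hence
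$$\Big(I-\frac{\alpha\Theta_{n+1}}{n+1}\Big)\Big(I+\frac{\alpha f_nX_n}n\Big)\Big(I-\frac{\alpha\Theta_n}n\Big)^{-1}=\exp\Big(\alpha A\log\frac{n+1}n\Big)+O(n^{-2}).$$
Multiply these identities over $m\le n<m'$. All partial products are bounded because $m'/m$ is bounded, so the total error is $O(1/m)$. ∎

Now fix $F=\{\lambda_1,\dots,\lambda_N\}$. In the variables $Z_j^2=e^{-r_j+iy_j}$, the equations $\dot Z_j=A_{\lambda_j}(f)Z_j$ become $\dot r=g_f(y)$ and $\dot y=Y_f(y)$, where
$$g_{f,j}(y)=\operatorname{Im}\big(e^{iy_j}\langle f\varphi_j^2\rangle\big),\qquad Y_{f,j}(y)=\langle fw_j\rangle-\operatorname{Re}\big(e^{iy_j}\langle f\varphi_j^2\rangle\big).\tag{7}$$
For a program started at $y$, let $Py$ be the final phase, and let the *gain* $G(P,y)\in\mathbb R^N$ be the increment of $r$. Gains add under concatenation. The component $G_j$ depends on $y$ only through $y_j$, and
$$|G_j(P,y)|\le\langle w_j\rangle|P|.\tag{8}$$

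The function $H$ is the Hamiltonian of this system:
$$H(t,y,p)=\sup_{f\in\mathcal C}\big(t\cdot g_f(y)+p\cdot Y_f(y)\big).\tag{9}$$
Indeed, the expression under the supremum is $\langle fh\rangle\le\langle|h|\rangle$. To approach equality, take $f=\Pi(h)$, where $\Pi$ is a polynomial approximating $x/\sqrt{x^2+\varepsilon}$ uniformly on the range of $h$.

The next lemma is the reason resonances cause no difficulty.

**Lemma 3 (steering).** *Let $\delta(y,y')=\inf\{|P|:Py=y'\}$. Then $\delta$ is finite, symmetric and continuous on $\mathbb T^N\times\mathbb T^N$. In particular, there is $\tau_0=\tau_0(F)$ such that any phase can be steered to any other in time at most $\tau_0$.*

*Proof.* We use the Chow–Rashevskii theorem (see [J]). Consider a family of smooth vector fields on a connected manifold, closed under change of sign, whose iterated brackets span every tangent space. Then any two points are joined by a finite concatenation of integral curves. Moreover, for each $\varepsilon>0$, the points reachable from a given point in total time less than $\varepsilon$ form a neighbourhood of it.

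The function $\delta$ satisfies the triangle inequality, and it is symmetric because $\mathcal C=-\mathcal C$. So only the bracket condition needs checking. The group $SL_2(\mathbb R)^N$ acts transitively on $\mathbb T^N=(\mathbb{RP}^1)^N$. It therefore suffices to show that the Lie algebra $\mathfrak g$ generated by the tuples $(A_{\lambda_j}(f))_j$ is all of $\mathfrak{sl}_2(\mathbb R)^N$.

First, the linear span of these tuples contains $\mathbf X_n=(X_n(\lambda_j))_j$ for every $n\in\mathbb Z$. Indeed, suppose a linear functional $\ell$ annihilates the span. Taking $f_n$ proportional to $\ell(\mathbf X_n)$ gives $\langle\ell(\mathbf X)^2\rangle=0$. Hence the trigonometric polynomial $\ell(\mathbf X_n)$ vanishes identically.

Next, use the coordinates $(\operatorname{Im}(Z\varphi_0),\operatorname{Im}(Z\varphi_1))$ at each energy. Put
$$e_+=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad e_-=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad e_0=[e_+,e_-],\qquad\mu=\frac{\lambda-b_1}{a_0}.$$
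From (4) and the recurrence,
$$X_0=-\frac{e_-}{a_0},\qquad X_1=\frac{e_+}{a_0},\qquad X_2=\frac{a_0}{a_1^2}\big(\mu^2e_+-e_--\mu e_0\big).$$
So $\mathfrak g$ contains the constant tuples $e_+,e_-,e_0$. Since $[e_+,\mu^2e_+-e_--\mu e_0]=-e_0+2\mu e_+$, it also contains $(\mu_je_+)_j$.

The space $\{x\in\mathbb R^N:(x_je_+)_j\in\mathfrak g\}$ is closed under coordinatewise multiplication, because $[[xe_+,e_-],x'e_+]=2xx'e_+$. It contains $(1,\dots,1)$ and $(\mu_j)_j$, and the $\mu_j$ are distinct. By Lagrange interpolation it equals $\mathbb R^N$. Bracketing once and twice with $e_-$ now gives all of $\mathfrak{sl}_2(\mathbb R)^N$. ∎

Define the set of *achievable rates*
$$\mathcal R(F)=\Big\{\lim_{i\to\infty}\frac{G(P_i,y^i)}{|P_i|}:\ |P_i|\to\infty,\ y^i\in\mathbb T^N\Big\}.$$
It is compact by (8) and a diagonal argument. It contains $0$, as the control $f=0$ shows. It has two further properties.

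* **$\mathcal R(F)$ is convex.** Approximate two rates by long programs $P,P'$ with starting phases $y,y'$. Concatenate $M$ copies of $P$ and $M'$ copies of $P'$, steering to the required starting phase before each copy. By Lemma 3 and (8), the steering changes the normalized gain by $O(\tau_0/\min(|P|,|P'|))$. The weights $M|P|/(M|P|+M'|P'|)$ are dense in $[0,1]$.

* **If $F\subset F'$ and $v\in\mathcal R(F)$, then $(v,0)\in\mathcal R(F')$.** Every matrix in $SL_2(\mathbb R)$ preserves the length of some nonzero vector. So, for any program, each additional energy has a starting phase with zero gain.

**Lemma 4 (duality).** *We have $c(t)=\max_{v\in\mathcal R(F)}t\cdot v$. Consequently*
$$\Gamma(F)=\max_{v\in\mathcal R(F)}\min_jv_j.\tag{10}$$

*Proof.* Let $\beta=\max_{v\in\mathcal R(F)}t\cdot v$. By (9), along every trajectory the derivative of $t\cdot r+U(y)$ is at most $\max_yH(t,y,\nabla U(y))$. Since $U$ is bounded, $\beta\le c(t)$.

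For the converse, fix $\beta'>\beta$ and put
$$W(y)=\sup_P\big(t\cdot G(P,y)-\beta'|P|\big)\ge0 .$$
This function is bounded. Otherwise (8) would give programs with durations tending to infinity, and a subsequence would produce a rate $v$ with $t\cdot v\ge\beta'$. Concatenation gives
$$t\cdot G(P,y)+W(Py)-W(y)\le\beta'|P|.\tag{11}$$
Hence $|W(y)-W(y')|\le C\delta(y,y')$, and $W$ is continuous by Lemma 3. Apply (11) to $P=(f,\tau)$, divide by $\tau$, and let $\tau\downarrow0$. In the sense of distributions,
$$t\cdot g_f+Y_f\cdot\nabla W\le\beta'\qquad(f\in\mathcal C).\tag{12}$$

Let $\rho_\varepsilon\ge0$ be a standard mollifier and put $U_\varepsilon=W*\rho_\varepsilon$. We use Friedrichs' commutator identity
$$\big(Y_f\cdot\nabla U_\varepsilon-(Y_f\cdot\nabla W)*\rho_\varepsilon\big)(y)=\int\big(W(z)-W(y)\big)\operatorname{div}_z\!\big[(Y_f(z)-Y_f(y))\rho_\varepsilon(y-z)\big]\,dz .$$
By (7), $Y_f$ and $g_f$ are bounded in $C^1$ uniformly in $f$. The divergence above is therefore bounded in $L^1(dz)$ uniformly in $f,y,\varepsilon$, and it is supported in $|z-y|\le\varepsilon$. Since $W$ is uniformly continuous, the integral tends to zero uniformly in $f$ and $y$. Also $g_f*\rho_\varepsilon\to g_f$ uniformly in $f$ and $y$.

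Convolving (12) with $\rho_\varepsilon$ and using (9) gives
$$\max_yH(t,y,\nabla U_\varepsilon(y))\le\beta'+o(1).$$
Thus $c(t)\le\beta$. Formula (10) follows from the minimax theorem for the bilinear form $t\cdot v$ on the compact convex sets $\Sigma$ and $\mathcal R(F)$. ∎

**Lemma 5.** *For every nonempty finite $F\subset\Omega$ we have $\Gamma(F)>0$. The set function $1/\Gamma$ is nondecreasing and subadditive.*

*Proof.* Monotonicity follows from (10) by discarding coordinates.

For a single energy, the proof of Lemma 3 shows that some $A_\lambda(f)$ is a positive multiple of $e_++e_-$. Starting at its contracting eigenvector gives a positive rate.

Let $F,F'$ be disjoint, with positive values $\Gamma,\Gamma'$ and optimal rates $v,v'$. By the two properties of $\mathcal R$, we have $(\theta v,(1-\theta)v')\in\mathcal R(F\cup F')$ for $0\le\theta\le1$. The choice $\theta=\Gamma'/(\Gamma+\Gamma')$ gives $\Gamma(F\cup F')\ge\Gamma\Gamma'/(\Gamma+\Gamma')$. This proves subadditivity, and positivity follows by induction. ∎

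## 4. Construction of the potential

**Proposition 6.** *Let $F\subset\Omega$ be finite and nonempty, let $\alpha>1/\Gamma(F)$, and let $K\subset\Omega$ be compact. There are $\eta>1$, $C$ and $m_*$ with the following property. For any $m\ge m_*$ and any given $q_1,\dots,q_{m-1}$, the sequence $q$ can be continued with $|q_n|\le\alpha/n$ for $n\ge m$ so that*
$$|Z_n(\lambda)|^2\le C(n/m)^{-\eta}|Z_m(\lambda)|^2\qquad(\lambda\in F,\ n\ge m),\tag{13}$$
$$\sum_n|Z_n(\lambda)|^2=\infty\qquad(\lambda\in K\setminus F).\tag{14}$$

*Proof.* Choose $\Gamma_0$ with $1/\alpha<\Gamma_0<\Gamma(F)$, and put $\eta=\alpha\Gamma_0$. Take a long, nearly optimal program from (10) and follow it by steering back to its starting phase. This gives a program $P$ and a phase $y^*\in\mathbb T^F$ with
$$Py^*=y^*,\qquad G_\lambda(P,y^*)>\Gamma_0|P|>0\quad(\lambda\in F).$$

Let $F'$ be the set of $\lambda\in K\setminus F$ for which $B_\lambda(P)$ is not a rotation. This set is finite. Indeed, by (6), $A_\lambda(f)$ generates rotations unless $\langle f\overline\varphi^{\,2}\rangle\ne0$. That requires $e^{2ik}=e^{iT\xi}$ for some frequency $\xi$ of $f$, which leaves finitely many values of $\Delta(\lambda)^2=2+2\cos2k$.

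Let $P^M$ denote $M$ repetitions of $P$. For each $\lambda\in F'$ choose a starting phase at which $P^M$ has zero gain. Together with $y^*$, these phases form a target point in $\mathbb T^{F\cup F'}$. For $y\in\mathbb T^{F\cup F'}$, let $P_y$ steer $y$ to the target in time at most $\tau_0(F\cup F')$ and then apply $P^M$.

By (8), the gains during steering are bounded uniformly in $y$, $M$ and $\lambda\in F\cup K$. Hence we can fix $M$ so large that, for every $y$, the gains of $P_y$ started at $y$ satisfy
$$G_\lambda>\Gamma_0|P_y|\quad(\lambda\in F),\qquad G_\lambda<\frac{|P_y|}{2\alpha}\quad(\lambda\in K\setminus F).\tag{15}$$
For $\lambda\in K\setminus(F\cup F')$ this holds for every starting phase, because $B_\lambda(P)$ is a rotation.

The finitely many inequalities with $\lambda\in F\cup F'$ remain true, with a positive margin, when the same program $P_y$ is started anywhere in a small neighbourhood of $y$. Cover the torus by finitely many such neighbourhoods. We obtain a finite list of programs such that, from any starting phase, one of them satisfies (15), with a uniform margin for $\lambda\in F$.

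Now define $q$ by feedback, starting at the site $s_0=m$. At the site $s_i$, read off the phases of $Z_{s_i}(\lambda)$ for $\lambda\in F\cup F'$. Choose a suitable program from the list and run it at coupling $\alpha$. Let $s_{i+1}$ be the site where the run ends.

The ratios $s_{i+1}/s_i$ lie in a compact subset of $(1,\infty)$. In particular, $r_n(\lambda)$ varies by a bounded amount during each run. If $m_*$ is large, Lemma 2 and the margin in (15) give
$$r_{s_{i+1}}(\lambda)-r_{s_i}(\lambda)\ge\eta\log(s_{i+1}/s_i)\qquad(\lambda\in F).$$
This proves (13). For each fixed $\lambda\in K\setminus F$, Lemma 2 and (15) give
$$r_{s_{i+1}}(\lambda)-r_{s_i}(\lambda)\le\tfrac12\log(s_{i+1}/s_i)+O(1/s_i).$$
Hence $|Z_n(\lambda)|^2\ge c_\lambda n^{-1/2}$ with $c_\lambda>0$, which proves (14). ∎

**Proposition 7.** *Let $S\subset\Omega$ be nonempty and at most countable, and let $\omega(n)\to\infty$ be positive. There is $q$ with $|q_n|\le\omega(n)/n$ such that*
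$$\|q\|_*\le\sup_{F\subset S\text{ finite}}\frac1{\Gamma(F)},\qquad S\subset\sigma_p(J+q)\cap\Omega\subset\overline S .$$

*Proof.* We may assume $\omega(n)\le\sqrt n$, so that $q_n\to0$. Let $F_1\subset F_2\subset\cdots$ be nonempty finite sets with union $S$. Put
$$\alpha_l=\frac1{\Gamma(F_l)}+\frac1l,\qquad K_l=\{\lambda: d(\lambda)\ge1/l,\ \operatorname{dist}(\lambda,S)\ge1/l\}.$$
Let $\eta_l,C_l,m_{*,l}$ be the constants of Proposition 6 for $(F_l,\alpha_l,K_l)$. Increase $m_{*,l}$ so that $\omega(n)\ge\alpha_l$ for $n\ge m_{*,l}$. With $C_l'=C_l\eta_l/(\eta_l-1)$, inequality (13) implies
$$\sum_{n\ge m}|Z_n(\lambda)|^2\le C_l'\,m|Z_m(\lambda)|^2\qquad(\lambda\in F_l).\tag{16}$$

Choose $n_1\ge m_{*,1}$ and set $q_n=0$ for $n<n_1$. Suppose $q$ is defined for $n<n_l$. Continue it by Proposition 6 with the data $(F_l,\alpha_l,K_l)$, and keep the continuation for $n<n_{l+1}$. Here $n_{l+1}>\max(n_l,m_{*,l+1})$ is chosen so large that
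$$C'_{l+1}\,n_{l+1}|Z_{n_{l+1}}(\lambda)|^2\le2^{-l}\quad(\lambda\in F_l),\qquad\sum_{n\le n_{l+1}}u_n(\lambda)^2>l\quad(\lambda\in K_l).\tag{17}$$
The first condition can be met because $\eta_l>1$. The second can be met by (14) and compactness, since the partial sums are continuous in $\lambda$ and increase to infinity at every point of $K_l$. Both conditions involve only $q_n$ with $n<n_{l+1}$, so later stages do not affect them.

If $\lambda\in S$, then (16) and (17) give $\sum_{n_{l+1}\le n<n_{l+2}}|Z_n(\lambda)|^2\le2^{-l}$ for all large $l$. So $\lambda$ is an eigenvalue. If $\lambda\in\Omega\setminus\overline S$, then $\lambda\in K_l$ for all large $l$, and (17) shows that it is not an eigenvalue. Finally, $n|q_n|\le\alpha_l$ for $n_l\le n<n_{l+1}$, which gives both bounds on $q$. ∎

The proof that the solutions at energies in $S$ are square summable does not use their initial values. One may therefore prescribe a different boundary condition at each energy, as in [LO].

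## 5. Proofs of Theorems 1 and 2

**Lemma 8.** *For every nonempty finite $F\subset\mathcal E$,*
$$D(F)\le\Gamma(F)^{-2}\le24T^2D(F).$$

*Proof.* Put $\|t\|_L=(\sum_jt_j^2L(\lambda_j)^2)^{1/2}$. By Cauchy–Schwarz and (3), $\min_{t\in\Sigma}\|t\|_L=D(F)^{-1/2}$. So it suffices to prove
$$\frac{\|t\|_L}{2\sqrt6\,T}\le c(t)\le\|t\|_L\qquad(t\in\Sigma).\tag{18}$$

*Upper bound.* Take $U=0$ and write $n=s+Tm$ with $1\le s\le T$. For fixed $s$, consider the sequences $m\mapsto\sin(y_j+\gamma_{j,s}+2k_jm)$, and group the indices $j$ by the value of $\Delta(\lambda_j)^2$. Sequences in different groups are orthogonal in the mean.

A group with $\Delta^2\ne0$ has at most $2T$ members, each of mean square $1/2$. The group with $\Delta=0$ has at most $T$ members, each of mean square at most $1$. Applying Cauchy–Schwarz within each group,
$$H(t,y,0)^2\le\langle h(t,y,0)^2\rangle\le\frac1T\sum_{s=1}^TT\sum_jt_j^2w_{j,s}^2\le\|t\|_L^2 .$$

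*Lower bound.* For independent uniform angles $\vartheta_j$, the variable $\xi=\sum x_j\sin\vartheta_j$ satisfies $\mathbb E\xi^2=|x|^2/2$ and $\mathbb E\xi^4\le3(\mathbb E\xi^2)^2$. Hölder's inequality gives the Khintchine bound
$$\mathbb E|\xi|\ge(\mathbb E\xi^2)^{3/2}(\mathbb E\xi^4)^{-1/2}\ge|x|/\sqrt6 .$$
Averaging $H(t,y,0)$ over $y\in\mathbb T^N$ and then using the triangle inequality in $\ell^2$, we get
$$\max_yH(t,y,0)\ge\frac1{\sqrt6\,T}\sum_{s=1}^T\Big(\sum_jt_j^2w_{j,s}^2\Big)^{1/2}\ge\frac{\|t\|_L}{\sqrt6\,T}.$$
By (7) and (9), for every $\varepsilon>0$ there is therefore $f\in\mathcal C$ with
$$\sum_jt_j|\langle f\varphi_j^2\rangle|\ge\frac{\|t\|_L}{\sqrt6\,T}-\varepsilon .$$

We now modify $f$ so that the phase flow has a fixed point. Let
$$f^{\rm per}_n=\lim_{M\to\infty}\frac1M\sum_{m=1}^Mf_{n+mT},\qquad\tilde f=\frac{f-f^{\rm per}}2\in\mathcal C .$$
Since $w_j$ is $T$-periodic, $\langle\tilde fw_j\rangle=0$. Since $e^{2ik_j}\ne1$, we have $\langle\tilde f\varphi_j^2\rangle=\frac12\langle f\varphi_j^2\rangle$. Choose $\tilde y$ with $e^{i\tilde y_j}\langle f\varphi_j^2\rangle\in i[0,\infty)$ for every $j$. Then $Y_{\tilde f}(\tilde y)=0$ by (7), and (9) gives
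$$H(t,\tilde y,p)\ge\frac12\sum_jt_j|\langle f\varphi_j^2\rangle|\qquad\text{for every }p\in\mathbb R^N .$$
This applies to $p=\nabla U(\tilde y)$ for any $U$, and (18) follows. ∎

**Proof of Theorems 1 and 2.** For $S=\emptyset$ take $q=0$. An uncountable $S$ fails all three conditions of Theorem 1, and then all terms in (1) are infinite. So let $S$ be nonempty and at most countable.

Lemmas 1 and 5 and Proposition 7 give
$$\kappa(S)=\sup_{F\subset S\text{ finite}}1/\Gamma(F).\tag{19}$$
This proves Theorem 2(a) and the first claim of Theorem 2(b). Theorem 2(c) is part of Proposition 7. Lemma 8 and (19) give (1).

By Lemma 5 and (19),
$$\kappa(S\cap\mathcal E)\le\kappa(S)\le\kappa(S\cap\mathcal E)+\kappa(S\setminus\mathcal E).$$
The last term is finite because $S\setminus\mathcal E$ is a finite set. By (1) and (2), $\kappa(S)<\infty$ if and only if $\sum_{\lambda\in S}d(\lambda)<\infty$. This is the equivalence 1⇔2.

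When these conditions hold, $S$ has no accumulation point in $\Omega$, so $\overline S\cap\Omega=S$. The potential of Proposition 7 then satisfies $\sigma_p(J+q)\cap\Omega=S$ and $\|q\|_*=\kappa(S)$. This proves the rest of Theorem 2(b) and the implication 1⇒3. The implication 3⇒2 is trivial. ∎

## 6. Proof of Theorem 3

**(a)** Here $N=1$ and $t=1$. Given $y$ and $p$, choose $\zeta$ with $\zeta^2=e^{iy}$, and put
$$u=\operatorname{Im}(\zeta\varphi),\qquad v=\operatorname{Re}(\zeta\varphi)+pu.$$
These solutions have Wronskian $1$, and $2u_nv_n=h_n(1,y,p)$. Every pair with Wronskian $1$ arises in this way, up to a rescaling $(u,v)\mapsto(su,v/s)$. So we must show that
$$\Gamma(\{\lambda\})=c_0:=\sup_y\inf_pH(1,y,p).$$
The inequality $\Gamma\ge c_0$ is immediate from the definition.

Let $c>c_0$. Near each $y$, some constant $p$ gives $H<c$. Since $H$ is convex in $p$, a partition of unity yields a smooth function $p(y)$ on $\mathbb T$ with $H(1,y,p(y))<c$. By (9) and $\mathcal C=-\mathcal C$, every trajectory satisfies $|\dot r+p(y)\dot y|\le c$.

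Let $\bar p$ be the mean of $p$ over $\mathbb T$, and let $\Lambda(P,y)$ be the increment of the phase lifted to $\mathbb R$. The function $p-\bar p$ has a periodic primitive, so
$$|G(P,y)+\bar p\,\Lambda(P,y)|\le c|P|+C .$$
The lifted phase map is increasing and commutes with translation by $2\pi$. Hence $|\Lambda(P,y)-\Lambda(P,y')|\le2\pi$ for all $y,y'$, and
$$\max_yG(P,y)-\min_yG(P,y)\le2c|P|+C'.$$
Since $\det B_\lambda(P)=1$, we have $\min_yG=-\max_yG$. Thus $\max_yG(P,y)\le c|P|+C'/2$, and (10) gives $\Gamma\le c$.

**(b)** By the Kronecker–Weyl theorem, $(2k_1m,\dots,2k_Nm)$ is equidistributed in $\mathbb T^N$. So $H(t,y,p)$ does not depend on $y$. Every $U$ has a critical point, so $U=0$ is optimal. Thus $c(t)=H(t,0,0)$, which is the stated average of expectations. For $N=1$ it equals $2L(\lambda)/(\pi T)$, and (3) gives the last formula. ∎

**Example.** Part (a) recovers the odd-denominator constant of [CLL]. Take the free matrix and $\lambda=2\cos k$, where $k/\pi\in(0,1)$ has odd denominator $\nu$. Then $\nu\sin k\cdot H(1,y,p)$ is the sum of $|\sin x+p(1-\cos x)|$ over a coset of $\frac{2\pi}\nu\mathbb Z$ in $\mathbb T$.

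Write this coset as $x_0+2\pi l/\nu$ with $|l|\le(\nu-1)/2$ and $|x_0-\pi|\le\pi/\nu$. For $p=-\cot(x_0/2)$, the expression inside the absolute value vanishes at $l=0$, is nonnegative for $l<0$, and is nonpositive for $l>0$. The terms $\pm l$ together contribute $2\sin(2\pi l/\nu)$, so the sum is $\cot(\pi/2\nu)$.

When $x_0=\pi$, the sum is even and convex in $p$, so this choice of $p$ is optimal. Hence $\kappa(\{\lambda\})=\nu\tan(\pi/2\nu)\sin k$.

## 7. Proof of Theorem 4

Let $\Omega=(0,\infty)$. For $E=k^2$ with $k>0$, put $\varphi(x)=k^{-1/2}e^{ikx}$, so that $w=1/k$ and $\gamma(x)=2kx$. Let $u$ be the solution with fixed real initial data satisfying the boundary condition. Define $Z$ by $u=\operatorname{Im}(Z\varphi)$ and $u'=\operatorname{Im}(Z\varphi')$. With $q=-V$,
$$Z'=q(x)X(x)Z,$$
where $X$ is given by the formula in (4). Equations (5) become exact differential equations. For bounded $V$, $u\in L^2$ implies $u''\in L^2$ and hence $u'\in L^2$. So $E$ is an eigenvalue if and only if $Z\in L^2$.

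Use trigonometric polynomials and means on $\mathbb R$, and replace sums over $n$ by integrals. The proofs of Lemmas 1–5, Propositions 6–7 and Lemma 8 then apply with the following changes.

1. **Lemma 2.** Write $fX-A=\Theta'$ with $\Theta$ bounded. Then $\tilde Z=(I-\alpha\Theta/x)Z$ satisfies $\tilde Z'=(\alpha A/x+O(x^{-2}))\tilde Z$, which gives the same conclusion.

2. **Lemmas 3 and 5.** For $f=\cos(2k_jx+\theta)$, formula (6) gives $A_{E_i}(f)=0$ for $i\ne j$. As $\theta$ varies, $A_{E_j}(f)$ runs through all maps $Z\mapsto z\overline Z$ with $|z|=1/(4k_j)$. These maps generate $\mathfrak{sl}_2(\mathbb R)$ and have nonzero real eigenvalues. This gives both the bracket condition and positivity for one energy.

3. **Propositions 6 and 7.** The weight $1/k$ is locally bounded. The matrix $B_E(P)$ is a rotation unless $2k$ is one of the finitely many frequencies in $P$. Take $K_l=\{E\in[1/l,l]:\operatorname{dist}(E,S)\ge1/l\}$.

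4. **Lemma 8.** Put $\|t\|^2=\sum t_j^2/E_j$. The functions $\sin(y_j+2k_jx)$ are orthogonal in the mean, so $c(t)\le\|t\|/\sqrt2$. The proof of the lower bound, with $f^{\rm per}$ replaced by the constant $\langle f\rangle$, gives $c(t)\ge\|t\|/(2\sqrt6)$.

Thus $2\sum_{E\in F}E\le\Gamma(F)^{-2}\le24\sum_{E\in F}E$ for finite $F$, and (19) holds. This gives the two bounds and the necessity of summability. If $\sum_{E\in S}E<\infty$, then $S$ is relatively closed in $(0,\infty)$. Proposition 7 then provides a potential with the least possible value of $\limsup x|V(x)|$ whose set of positive eigenvalues is exactly $S$. ∎
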